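\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{hyp}{Assumption}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ov}{\overline}

\begin{document}

\title{\textbf{Thinning and error estimates for Piecewise Deterministic
(Markov) Processes.\\ A short proof by summation over words.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the three error estimates of Lemaire, Thieullen and
Thomas for Piecewise Deterministic Processes (PDP) simulated by thinning. We
first write an expectation, given the proposed jump times, as a sum of explicit
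products. We then obtain the two strong estimates from the Lipschitz continuity
of the factors. Finally we obtain the weak error expansion by multiplying out
the products. No stochastic calculus is needed, and the regularity assumption on
the solution of the Kolmogorov equation is replaced by a weaker one on the test
function alone.
\end{abstract}

\section{Introduction}

This paper concerns the error made when the flow of a PDP is replaced by a
numerical scheme. PDPs, which go back to Davis \cite{Davis}, move
deterministically between random jump times. Those driven by ordinary
differential equations are Markov (PDMP) and include the stochastic
conductance-based models of neurons. A bounded jump rate allows one to simulate
the jumps by thinning a Poisson process \cite{LS}.

\bigskip\noindent
Let $(x_t)$ be a PDP and let $(\ov x_t)$ be its approximation with time step
$h$, built from the same random data. Lemaire, Thieullen and Thomas \cite{LTT}
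prove three theorems. The first is the strong estimate
\begin{equation}\label{intro1}
\E\big[|F(\ov x_T)-F(x_T)|^2\big]\le K_1h+K_2h^2 .
\end{equation}
The second improves this bound to $O(h^2)$ after a change of probability. The
third is the weak expansion, for a PDMP and its Euler scheme,
\begin{equation}\label{intro2}
\E[F(\ov x_T)]-\E[F(x_T)]=c_1h+O(h^2).
\end{equation}
These are the inputs of the Multilevel Monte Carlo method \cite{Hei,Giles}. They
lower the cost of a precision $\epsilon$ from $O(\epsilon^{-3})$ to
$O(\epsilon^{-2}(\log\epsilon)^2)$, or to $O(\epsilon^{-2})$ with the change of
probability.

\bigskip\noindent
In \cite{LTT}, estimate \eqref{intro1} comes from a decomposition according to
the first jump at which the two processes disagree. Expansion \eqref{intro2} is
proved by the method of Talay and Tubaro \cite{TT}. This requires an It\^o
formula for the non-Markov process $(\ov x_t)$, the Feynman--Kac formula, a
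smooth solution $u$ of the Kolmogorov equation, a second application of the
It\^o formula to three functions built from $u$, and the coupling estimate
behind \eqref{intro1}.

We prove all three theorems without these tools. Fix the $N$ proposed jump times
in $[0,T]$ and record the outcomes of the $N$ proposals in a word. Once the word
is given, both trajectories are deterministic, and the probability of the word
is a product of $N$ explicit factors. It then suffices to compare products, with
the same word on both sides. The comparison may lose a factor $C^{N+1}$, because
$N$ is a Poisson variable. The resulting constants are crude, but none of the
three statements specifies them.

\bigskip\noindent
The ingredients are known. Products of acceptance probabilities along a
switching sequence appear in \cite{BLMZ}, in the change of probability of
\cite{XG}, and in \cite[Section 2.4]{LTT}, which is the closest to our Section
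\ref{sec:rep}. Similar products serve in \cite{BGR} to study the regularity of
semigroups, and differentiating them is the idea of the likelihood ratio method
\cite{Glynn}. Lemma \ref{lem:euler} is the classical expansion of the global
error of Euler's method \cite{Henrici}, proved as in \cite[Section II.8]{HNW},
with a count of the incomplete steps added. Our contribution is to combine these
into a direct proof. For other schemes or other modes of convergence, see
\cite{GM} for weak convergence with state-dependent intensities,
\cite{Riedler,Peralta} for pathwise convergence, and \cite{BBD} for bounds
obtained by coupling. We are not aware of an earlier proof of \eqref{intro2}
along the present lines.

\bigskip\noindent
Section \ref{sec:pdp} sets up the processes and proves the product formula.
Section \ref{sec:strong} contains the strong estimates (Theorems \ref{thm1} and
\ref{thm2}) and Section \ref{sec:weak} the weak expansion (Theorem \ref{thm3}).
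These two sections are independent of each other. The theorems carry the same
numbers as in the arXiv version of \cite{LTT}, and no result of that paper is
used.

\section{Piecewise Deterministic Process by thinning}\label{sec:pdp}

\subsection{Construction}

We adopt the setting of \cite{LTT}. The state space is $E=\Theta\times\R^d$,
where $\Theta$ is finite or countable and its elements are labelled
$1,2,\ldots$ The characteristics of a PDP are measurable maps
$\Phi_\theta:\R_+\times\R^d\to\R^d$, a measurable rate
$\lambda:E\to\,]0,\lambda^*]$ with $\lambda^*<\infty$, and a Markov kernel $Q$
from $E$ to $\Theta$. Put $a_0=0$ and $a_j(x)=Q(x,\{1,\ldots,j\})$.

The random data are the points $T_1^*<T_2^*<\cdots$ of a Poisson process of
intensity $\lambda^*$ and two sequences $(U_k)$, $(V_n)$ of uniform variables on
$]0,1[$, all independent. The process starts at time $T_0=0$ from a fixed point
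$(\theta_0,\nu_0)$. After its $n$-th jump, at time $T_n$ and to the state
$(\theta_n,\nu_n)$, it follows
\[
x_t=\big(\theta_n,\Phi_{\theta_n}(t-T_n,\nu_n)\big)
\]
until a proposal is accepted. The proposal $T_k^*$, met in the state
$z=(\theta_n,y)$, is rejected if $U_k>\lambda(z)/\lambda^*$. Otherwise
$T_{n+1}=T_k^*$, $\nu_{n+1}=y$, and $\theta_{n+1}$ is the index $j$ such that
$a_{j-1}(z)<V_{n+1}\le a_j(z)$.

\subsection{Approximation of a PDP}

The approximation $(\ov x_t)$ is the PDP with characteristics
$(\ov\Phi,\lambda,Q)$, built from the same data and the same starting point,
where $\ov\Phi$ depends on a time step $h>0$. A bar always indicates that $\Phi$
has been replaced by $\ov\Phi$. Fix $T>0$. In Section \ref{sec:strong} the
scheme is any one for which, with $C_1,C_2>0$ independent of $h$, $\theta$,
$\nu$ and $\nu'$,
\begin{equation}\label{flow}
\sup_{t\in[0,T]}|\Phi_\theta(t,\nu)-\ov\Phi_\theta(t,\nu')|
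\le e^{C_1T}|\nu-\nu'|+C_2h .
\end{equation}

In Section \ref{sec:weak}, $\Phi_\theta$ is the flow of a vector field
$f_\theta$, so that $(x_t)$ is a PDMP, and $\ov\Phi_\theta$ is its \emph{Euler
polygon}: $\ov\Phi_\theta(0,\nu)=\nu$ and
\[
\ov\Phi_\theta(ih+\sigma,\nu)=\ov\Phi_\theta(ih,\nu)
+\sigma f_\theta\big(\ov\Phi_\theta(ih,\nu)\big),
\qquad i=0,1,\ldots,\quad 0\le\sigma\le h .
\]
The Euler grid of $(\ov x_t)$ thus restarts at each accepted proposal.

\subsection{Thinning representation as a sum over words}\label{sec:rep}

Let $\G=\sigma(T_k^*,k\ge1)$ and let $N$ be the number of proposals in $[0,T]$.
Write $t_0=0$, $t_k=T_k^*$ for $1\le k\le N$, and $t_{N+1}=T$. The letter $C$
denotes a deterministic constant which may change from line to line. It never
depends on $h$, on the proposals, or on the words defined below. Powers of $N+1$
can be absorbed in $C^{N+1}$, and
\begin{equation}\label{poisson}
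\E[C^{N+1}]=Ce^{\lambda^*T(C-1)}<\infty .
\end{equation}

A \emph{word} is an element $w=(w_1,\ldots,w_N)$ of $(\{0\}\cup\Theta)^N$. The
letter $w_k=0$ stands for the rejection of the $k$-th proposal, and
$w_k=j\in\Theta$ for its acceptance with a jump to $j$. We call $W$ and $\ov W$
the random words produced by $(x_t)$ and $(\ov x_t)$.

Every word prescribes a trajectory. Set $w_0=\theta_0$ and $y_0=\nu_0$. For
$1\le k\le N+1$, let $\ell$ be the largest index smaller than $k$ with
$w_\ell\ne0$, and put
\begin{equation}\label{path}
y_k=\Phi_{w_\ell}(t_k-t_\ell,y_\ell),\qquad z_k=(w_\ell,y_k).
\end{equation}
So $z_k=z_k(w)$ is the state reached at time $t_k$ after the decisions
$w_1,\ldots,w_{k-1}$, and it depends on no other letter. In particular
$x_T=z_{N+1}(W)$ and $\ov x_T=\ov z_{N+1}(\ov W)$. For a given word, $z_k$ and
$\ov z_k$ have the same discrete component. Under \eqref{flow} we have
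$|\ov y_k-y_k|\le e^{C_1T}|\ov y_\ell-y_\ell|+C_2h$, and at most $N+1$
iterations give
\begin{equation}\label{close}
|\ov y_k-y_k|\le C^{N+1}h\qquad\text{for every word and every }k\le N+1 .
\end{equation}

Finally, for $x\in E$, $j\in\Theta$ and a bounded measurable $F:E\to\R$, define
\[
p(x,0)=1-\frac{\lambda(x)}{\lambda^*},\qquad
p(x,j)=\frac{\lambda(x)}{\lambda^*}\,Q(x,\{j\}),
\]
\[
g_k(w)=p(z_k,w_k)\quad(1\le k\le N),\qquad g_{N+1}(w)=F(z_{N+1}).
\]

\begin{proposition}\label{prop}
Let $n_k$ be the number of nonzero letters among $w_1,\ldots,w_k$. Then $W=w$ if
and only if, for every $1\le k\le N$,
\begin{equation}\label{box}
\begin{cases}
U_k>\lambda(z_k)/\lambda^* &\text{if }w_k=0,\\
U_k\le\lambda(z_k)/\lambda^*\ \text{ and }\ a_{w_k-1}(z_k)<V_{n_k}\le a_{w_k}(z_k)
&\text{if }w_k\ne0,
\end{cases}
\end{equation}
where $z_k=z_k(w)$. Consequently
\begin{equation}\label{formula}
\Pb(W=w\mid\G)=\prod_{k=1}^{N}g_k(w),\qquad
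\E[F(x_T)\mid\G]=\sum_w\prod_{k=1}^{N+1}g_k(w).
\end{equation}
\end{proposition}

\begin{proof}
If $W$ and $w$ share their first $k-1$ letters, the $k$-th proposal is met in
the state $z_k(w)$, and \eqref{box} says exactly that $W_k=w_k$. The first claim
follows by induction. Given $\G$ and $w$, the thresholds in \eqref{box} are
constants, and different values of $k$ involve different uniform variables. The
$N$ conditions are therefore independent, and the $k$-th has probability
$p(z_k,w_k)$. Since $x_T=z_{N+1}(W)$, we get \eqref{formula}.
\end{proof}

\noindent The proposition holds for any PDP, hence also with bars.

\section{Strong error estimates}\label{sec:strong}

We state the two estimates first and prove them in Sections \ref{sec:p1} and
\ref{sec:p2}.

\begin{hyp}\label{lip}
The function $F$ is bounded. The maps $\nu\mapsto\lambda(\theta,\nu)$,
$\nu\mapsto Q((\theta,\nu),A)$ and $\nu\mapsto F(\theta,\nu)$ are Lipschitz,
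uniformly in $\theta\in\Theta$ and $A\subset\Theta$.
\end{hyp}

\begin{theorem}\label{thm1}
Suppose that $\Theta$ is finite and that \eqref{flow} and Assumption \ref{lip}
hold. There are constants $K_1,K_2$ such that, for all $h>0$,
\[
\E\big[|F(\ov x_T)-F(x_T)|^2\big]\le K_1h+K_2h^2 .
\]
\end{theorem}

\noindent The second estimate involves an auxiliary rate and an auxiliary kernel.

\begin{hyp}\label{aux}
The rate $\tilde\lambda$ and the kernel $\tilde Q$ depend only on $\theta$.
There are positive constants $\rho,\tilde\lambda_{\min},\tilde\lambda_{\max}$
such that $\tilde Q(i,\{j\})\ge\rho$ and
$\tilde\lambda_{\min}\le\tilde\lambda(i)\le\tilde\lambda_{\max}<\lambda^*$ for
all $i,j\in\Theta$.
\end{hyp}

\noindent Let $(\tilde x_t)$ and $(\underline{\tilde x}_t)$ be the PDPs with
characteristics $(\Phi,\tilde\lambda,\tilde Q)$ and
$(\ov\Phi,\tilde\lambda,\tilde Q)$. Their thresholds in \eqref{box} coincide, so
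they produce the same word $\tilde W$. Define $\tilde p$ from
$(\tilde\lambda,\tilde Q)$ as $p$ was defined from $(\lambda,Q)$, and set
\[
\tilde\pi(w)=\prod_{k=1}^N\tilde p(z_k,w_k),\qquad
\tilde R_T=\frac{\prod_{k=1}^Ng_k(\tilde W)}{\tilde\pi(\tilde W)},\qquad
\underline{\tilde R}_T=\frac{\prod_{k=1}^N\ov g_k(\tilde W)}{\tilde\pi(\tilde W)} .
\]
These are the weights of \cite[Proposition 2.2]{LTT}, where the factors are
grouped by intervals between jumps. As $\Pb(\tilde W=w\mid\G)=\tilde\pi(w)>0$,
formula \eqref{formula} gives at once
\begin{equation}\label{change}
\E[F(\tilde x_T)\tilde R_T]=\E[F(x_T)],\qquad
\E[F(\underline{\tilde x}_T)\underline{\tilde R}_T]=\E[F(\ov x_T)].
\end{equation}

\begin{theorem}\label{thm2}
Suppose that \eqref{flow} and Assumptions \ref{lip} and \ref{aux} hold. There is
a constant $K_3$ such that, for all $h>0$,
\[
\E\big[|F(\underline{\tilde x}_T)\underline{\tilde R}_T
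-F(\tilde x_T)\tilde R_T|^2\big]\le K_3h^2 .
\]
\end{theorem}

\begin{Rem}
The step $h$ enters the proofs only through \eqref{flow}. For a scheme of order
$r$, both theorems hold with $h^r$ in place of $h$.
\end{Rem}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:p1}

Fix a word $w$. By \eqref{box}, the events $\{W=w\}$ and $\{\ov W=w\}$ are
described by the same list of at most $3N$ inequalities, with thresholds
evaluated at $z_k$ for the first and at $\ov z_k$ for the second. If the first
event occurs and the second does not, some uniform variable lies between a
threshold and its barred counterpart. By Assumption \ref{lip} and \eqref{close},
these two numbers differ by at most $C^{N+1}h$. There are $(|\Theta|+1)^N$
words, so
\[
\Pb(W\ne\ov W\mid\G)=\sum_w\Pb(W=w,\ov W\ne w\mid\G)
\le(|\Theta|+1)^N\,3N\,C^{N+1}h .
\]
On $\{W=\ov W\}$, \eqref{close} with $k=N+1$ gives
$|F(\ov x_T)-F(x_T)|\le C^{N+1}h$. Hence
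\[
\E\big[|F(\ov x_T)-F(x_T)|^2\mid\G\big]\le4\|F\|_\infty^2C^{N+1}h+C^{N+1}h^2,
\]
and we conclude by \eqref{poisson}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec:p2}

Assumption \ref{aux} bounds $\tilde p$ from below, so $1/\tilde\pi\le C^{N+1}$.
The factors $g_k$, $\ov g_k$ are bounded by $C$, and
$|\ov g_k-g_k|\le C^{N+1}h$ by Assumption \ref{lip} and \eqref{close}. Changing
one factor at a time, we obtain, with all functions evaluated at $\tilde W$,
\[
|F(\underline{\tilde x}_T)\underline{\tilde R}_T-F(\tilde x_T)\tilde R_T|
=\frac1{\tilde\pi}\,\Big|\prod_{k=1}^{N+1}\ov g_k-\prod_{k=1}^{N+1}g_k\Big|
\le C^{N+1}h .
\]
It remains to square and to use \eqref{poisson}. \qed

\section{Weak error expansion}\label{sec:weak}

From now on $(x_t)$ is the PDMP with vector fields $(f_\theta)$ and $(\ov x_t)$
is its Euler scheme. The set $\Theta$ may be infinite. We call a family of
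differentiable functions on $\R^d$ \emph{uniformly $C^{1,1}$} if one constant
bounds the functions, their differentials, and the Lipschitz constants of their
differentials.

\begin{hyp}\label{smooth}
The functions $f_\theta$, $\lambda(\theta,\cdot)$, $Q((\theta,\cdot),A)$ and
$F(\theta,\cdot)$, for $\theta\in\Theta$ and $A\subset\Theta$, are uniformly
$C^{1,1}$.
\end{hyp}

\begin{theorem}\label{thm3}
Under Assumption \ref{smooth}, there are constants $c_1$ and $K_4$ such that,
for all $h>0$,
\[
\big|\E[F(\ov x_T)]-\E[F(x_T)]-c_1h\big|\le K_4h^2 .
\]
\end{theorem}

\begin{Rem}
This contains \cite[Theorem 4.1]{LTT}. Assumption 4.1 of that paper requires
$f$, $\lambda$ and $Q$ to be bounded with two bounded derivatives. Its
Assumption 4.2 requires this, and more, of the solution $u$ of the Kolmogorov
equation, hence of $F=u(T,\cdot)$. These bounds are understood to be uniform in
$\theta$ and $A$. This is automatic for finite $\Theta$, and it is how they are
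used there. Assumption \ref{smooth} follows.
\end{Rem}

\begin{Rem}
By \eqref{change}, under Assumption \ref{aux} the same expansion holds for
$\E[F(\underline{\tilde x}_T)\underline{\tilde R}_T]-\E[F(\tilde x_T)\tilde R_T]$.
\end{Rem}

\subsection{The Euler scheme along a word}

The following lemma is deterministic: the proposals and the word are fixed.

\begin{lemma}\label{lem:euler}
For $1\le k\le N+1$ there is a vector $e_k$, independent of $h$ and depending on
$w$ only through $w_1,\ldots,w_{k-1}$, such that for $0<h\le1$
\[
|e_k|\le C,\qquad|\ov y_k-y_k|\le Ch,\qquad
|\ov y_k-y_k-he_k|\le C(N+1)h^2 .
\]
\end{lemma}

\begin{proof}
At time $t$, let $f$ stand for $f_{w_\ell}$, where $\ell\le N$ is the largest
index with $w_\ell\ne0$ and $t_\ell\le t$. Let $y$ and $e$ be the continuous
solutions on $[0,T]$ of
\[
y'=f(y),\quad y(0)=\nu_0,\qquad\qquad
e'=Df(y)\big(e-\tfrac12f(y)\big),\quad e(0)=0 .
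\]
Then $y_k=y(t_k)$, and we take $e_k=e(t_k)$. Gronwall's lemma gives $|e|\le C$.
Between two accepted proposals, $y''=Df(y)f(y)$ and $e'$ are therefore bounded
and Lipschitz in $t$, with constant $C$.

By \eqref{path}, $\ov y_k$ is reached from $\nu_0$ by Euler steps
$v\mapsto v+\sigma f(v)$ over consecutive intervals $[t,t+\sigma]$ which cover
$[0,t_k]$. Each has length $\sigma\le h$ and has no accepted proposal in its
interior. A step can be shorter than $h$ only if it ends at one of
$t_1,\ldots,t_k$. Summing over the steps, we get
\begin{equation}\label{steps}
\sum\sigma\le T,\qquad\sum\sigma(h-\sigma)\le\min\big(Th,(N+1)h^2\big).
\end{equation}
On one step, with $y$ and $e$ evaluated at $t$ on the right, Taylor's formula
gives
\begin{align*}
y(t+\sigma)-y(t)&=\sigma f(y)+\tfrac12\sigma^2Df(y)f(y)+O(\sigma^3),\\
e(t+\sigma)-e(t)&=\sigma Df(y)e-\tfrac12\sigma Df(y)f(y)+O(\sigma^2),\\
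f\big(y(t)+he(t)\big)&=f(y)+hDf(y)e+O(h^2),
\end{align*}
with constants $C$ in the remainders. The curve $\zeta=y+he$ thus satisfies
\[
\zeta(t+\sigma)-\zeta(t)-\sigma f(\zeta(t))
=-\tfrac12\sigma(h-\sigma)Df(y)f(y)+O(\sigma h^2).
\]
An Euler step is $e^{C\sigma}$-Lipschitz and $\zeta(0)=\nu_0$. Adding up these
defects, we find
\[
|\ov y_k-y_k-he_k|=|\ov y_k-\zeta(t_k)|
\le Ce^{CT}\sum\big(\sigma(h-\sigma)+\sigma h^2\big).
\]
The two bounds in \eqref{steps} give the two remaining claims.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Since $F$ is bounded, only $h\le1$ matters. We expand each factor in
\eqref{formula}, and then their product.

For $k\le N$ and a function $\gamma$ of $(w_1,\ldots,w_k)$, put
$\|\gamma\|_k=\sup_{w_1,\ldots,w_{k-1}}\sum_{w_k}|\gamma|$. For a function of
the whole word, put $\|\gamma\|_{N+1}=\sup_w|\gamma|$. If each $\gamma_k$,
$k\le N$, depends only on the first $k$ letters, then
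\begin{equation}\label{norm}
\sum_w\prod_{k=1}^{N+1}|\gamma_k(w)|\le\prod_{k=1}^{N+1}\|\gamma_k\|_k .
\end{equation}
To see this, bound the last factor, then sum over $w_N,w_{N-1},\ldots,w_1$ in
this order.

\bigskip\noindent\textit{Step 1: expansion of one factor.}
Let $\delta_k=\ov g_k-g_k$, and set
\[
\dot g_k=D_\nu p(z_k,w_k)\,e_k\quad(1\le k\le N),\qquad
\dot g_{N+1}=D_\nu F(z_{N+1})\,e_{N+1}.
\]
We claim that, for $1\le k\le N+1$,
\begin{equation}\label{factor}
\|g_k\|_k+\|\dot g_k\|_k\le C,\qquad\|\delta_k\|_k\le Ch,\qquad
\|\delta_k-h\dot g_k\|_k\le C(N+1)h^2 .
\end{equation}
Indeed, let $\psi$ belong to a uniformly $C^{1,1}$ family. By Taylor's formula
and Lemma \ref{lem:euler},
\begin{gather*}
|\psi(y_k)|+|D\psi(y_k)e_k|\le C,\qquad|\psi(\ov y_k)-\psi(y_k)|\le Ch,\\
|\psi(\ov y_k)-\psi(y_k)-hD\psi(y_k)e_k|
\le C|\ov y_k-y_k-he_k|+C|\ov y_k-y_k|^2\le C(N+1)h^2 .
\end{gather*}
For $k=N+1$, take $\psi=F(\theta,\cdot)$, where $\theta$ is the discrete
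component of $z_k$. For $k\le N$, fix $w_1,\ldots,w_{k-1}$, which fixes $z_k$,
$\ov z_k$ and $e_k$, and take
\[
\psi=\sum_{j\in A}p((\theta,\cdot),j)
=\mathbf 1_{0\in A}\Big(1-\frac{\lambda(\theta,\cdot)}{\lambda^*}\Big)
+\frac{\lambda(\theta,\cdot)}{\lambda^*}\,Q\big((\theta,\cdot),A\setminus\{0\}\big)
\]
for a finite set $A$ of letters. These functions are uniformly $C^{1,1}$ by
Assumption \ref{smooth}. Now \eqref{factor} follows, because real numbers $b_j$
always satisfy $\sum_j|b_j|\le2\sup_{A\text{ finite}}|\sum_{j\in A}b_j|$.

\bigskip\noindent\textit{Step 2: expansion of the product.}
By \eqref{formula},
\[
\E[F(\ov x_T)-F(x_T)\mid\G]
=\sum_w\Big(\prod_{k=1}^{N+1}(g_k+\delta_k)-\prod_{k=1}^{N+1}g_k\Big).
\]
Multiply out the first product. The term without any $\delta_k$ cancels. Fewer
than $2^{N+1}$ terms contain two or more factors $\delta_k$, and by \eqref{norm}
and \eqref{factor} each of them contributes at most $C^{N+1}h^2$ to the sum over
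$w$. In each of the $N+1$ remaining terms, replacing $\delta_k$ by $h\dot g_k$
costs at most $C^{N+1}h^2$, for the same reason. Therefore
\[
\big|\E[F(\ov x_T)-F(x_T)\mid\G]-h\Gamma\big|\le C^{N+1}h^2,
\qquad\text{where}\quad
\Gamma=\sum_w\sum_{k=1}^{N+1}\dot g_k\prod_{i\ne k}g_i .
\]
The variable $\Gamma$ does not depend on $h$. It is measurable, being the limit
of $h^{-1}\E[F(\ov x_T)-F(x_T)\mid\G]$, and $|\Gamma|\le C^{N+1}$ by
\eqref{norm} and \eqref{factor}. Taking expectations and using \eqref{poisson}
proves the theorem with $c_1=\E[\Gamma]$. \qed

\begin{Rem}
The flows enter this proof only through Lemma \ref{lem:euler}. The expansion
therefore holds for any PDP, Markov or not, and any scheme which satisfy the
conclusion of that lemma, provided $\lambda$, $Q$ and $F$ are as in Assumption
\ref{smooth}.
\end{Rem}

\end{document}
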